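# Quasi-stationary order at the critical point of the d = 3 random-field Ising model: activated dynamics from static scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lower bound $M(\tau)\ge c(\ln\tau)^{-\kappa}$ is derived for the order parameter of the three-dimensional random-field Ising model (RFIM), held at its critical point for a time $\tau$ after zero-field cooling (ZFC). The proof assumes two equilibrium power laws and nothing about barrier heights. With published static exponents it gives barriers of at least $L^{0.86}$ at scale $L$, and $\kappa=0.79$. Every finite dynamic exponent is thereby excluded. In an idealized ZFC protocol, order survives above the equilibrium transition and changes only logarithmically with the waiting time. The two static hypotheses are supported by simulations but are not proved here. One of them can be dropped if the exchange has an arbitrarily weak random long-range tail.

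## I. INTRODUCTION

The $d=3$ RFIM is a basic example of a transition controlled by quenched disorder, and experiments on it disagree with equilibrium calculations. Ye *et al.* [1] measured the staggered magnetization of the dilute antiferromagnet $\mathrm{Fe_{0.85}Zn_{0.15}F_2}$ in a field and found $\beta=0.17\pm0.01$ upon ZFC. The result did not depend on the heating rate, although the transition was strongly hysteretic. They called this behavior quasi-stationary and noted that it lacked a theory. Exact ground states give $\beta=0.017\pm0.005$ [2], in line with later high-precision work [3].

The accepted explanation of the slow response is activated scaling. Villain [4] and Fisher [5] proposed that barriers grow as $L^\psi$, so that equilibration at scale $L$ takes a time $\exp(L^\psi)$. Susceptibility data have been fitted both by this law and by conventional dynamics with a large exponent [6]. The closest theoretical result is that of Balog and Tarjus [7]. They obtained $\psi=\theta$, where $\theta$ is the violation-of-hyperscaling exponent, from a truncated functional renormalization group. Their real-space interpretation assumes that the energy landscape has a single scale. Rigorous work on RFIM dynamics, such as Ref. [8], concerns noncritical regimes. To our knowledge, no published argument proves $\psi>0$ at the $d=3$ critical point, even when static scaling is granted.

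The difficulty is that static scaling describes two competing states of a block of spins, but not the path between them. That path could be flat. We show that the random field rules this out. The main tool is an estimate of the probability that *three* distinct states are nearly degenerate. It plays the role of Minami's estimate for random operators [9], and it uses Gaussian block averages of the field in the manner of Aizenman and Wehr [10].

## II. MODEL DETAILS

Each site of $\mathbb Z^d$ is occupied independently with probability $x$. After the spins of one sublattice are reversed, the Hamiltonian is

$$
\mathcal H=-J\sum_{\langle ij\rangle}s_is_j-\sum_i\big[(-1)^{|i|}H+h_i\big]s_i ,\qquad J>0. \tag{1}
$$

Here $s_i=\pm1$ on occupied sites and $s_i=0$ on vacant ones. The $h_i$ are independent centered Gaussians of variance $R^2>0$. The case $x=1$, $H=0$ is the Gaussian RFIM. The case $x<1$, $H>0$ is the dilute antiferromagnet with a spread of Zeeman energies, which may be arbitrarily small.

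We write $\mathbb P$ and $\mathbb E$ for the disorder, and $\mu$ and $\langle\cdot\rangle$ for the infinite-volume plus state at temperature $T>0$. Changing finitely many fields multiplies $\mu$ by the corresponding Boltzmann factor, up to normalization.

The spins follow rate-one heat-bath dynamics. This preserves $\mu$ and can be coupled so as to preserve the order between configurations [11]. We idealize ZFC as follows. The sample starts in the perfect Néel state, with $s_i=1$ on all occupied sites, and is then held at fixed $T$ and $H$. Its disorder-averaged order parameter per site at time $\tau$ is $M(\tau)$. The equilibrium value is $M_{\rm eq}$.

All lengths are powers of two, and cubes are aligned with the dyadic grid. Let $\Lambda$ be a cube of side $L$, let $N=L^d$, and put $m=N^{-1}\sum_{i\in\Lambda}s_i$. For a cube $C$ of side $\ell$, let $m_C$ be the average of $s_i$ over $C$. For a larger cube $Q$, let $q_Q$ be the average of $m_C^2$ over its $\ell$-cubes, and write $q=q_\Lambda$. Thus $q$ measures the strength of local order regardless of sign, as an integrated Bragg intensity does. For $Q$ of side $r$, define

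$$
\Delta(\ell,r)=\mathbb E\Big[\max_{\rm b.c.}\langle q_Q\rangle-\min_{\rm b.c.}\langle q_Q\rangle\Big].
$$

The extrema run over all fixed values of the spins adjacent to $Q$, including $0$ if $x<1$.

Our two static hypotheses at scale $L$ are

$$
\mathbb P\big[\mathrm{Var}_\mu(m)\ge12L^{-2a}\big]\ge L^{-\theta}, \tag{S1}
$$

$$
\Delta(\ell,r)\le C_0(\ell/r)^\zeta\qquad(\ell\le r\le L). \tag{S2}
$$

Here $a,\zeta>0$. We take $\theta\ge d/2-2a$, which only weakens (S1).

Hypothesis (S1) is the static droplet picture [4,5]. A fraction $L^{-\theta}$ of blocks fluctuate thermally by the full critical amplitude $L^{-\beta/\nu}$, and these blocks carry the susceptibility. It is expected at $T_c$ with $a$ and $\theta$ slightly above $\beta/\nu$ and the true $\theta$. Support comes from Refs. [7,12,13].

Hypothesis (S2) says that a distant boundary has little effect on the *magnitude* of local order. Scaling suggests that any $\zeta<(1-\alpha)/\nu\approx0.74$ will do. A decay with about this exponent was seen for particular boundary conditions in Ref. [2], though the worst case has not been tested.

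Neither hypothesis involves time or an exponentially small probability.

## III. QUASI-STATIONARY CRITICAL BEHAVIOR

**Theorem 1.** *Suppose that*

$$
a<\psi<\psi^*:=\tfrac23\big(d-\theta-10a-da/\zeta\big), \tag{2}
$$

*and put $v=L^{-a}$ and $B=L^\psi$. There is an $L_0$, depending only on $d$, the exponents, $C_0$ and an upper bound for $T/R$, such that the following holds whenever $L\ge L_0$ satisfies (S1) and (S2).*

*(i) With $\mathbb P$-probability at least $\frac18L^{\psi-\theta-2a}$, there is a number $y$ such that*

$$
\mu(m>y-v)\le \tfrac v4,\qquad \mu(m\ge y+2v)\ge v^2e^{-B/4},\qquad \mu(|m-y|\le v)\le e^{-B}. \tag{3}
$$

*(ii) For all $\tau\le e^{B/2}$,*

$$
M(\tau)-M_{\rm eq}\ge\tfrac18L^{\psi-\theta-3a}. \tag{4}
$$

Equation (3) describes a metastable state, separated from the equilibrium one by a barrier of order $TL^\psi$. Taking the smallest $L$ with $L^\psi\ge2\ln\tau$ in (4) gives the main consequence.

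**Corollary.** *If (S1) and (S2) hold for all large $L$, then for large $\tau$*

$$
M(\tau)-M_{\rm eq}\ge c\,(\ln\tau)^{-\kappa},\qquad \kappa=\frac{\theta+3a-\psi}{\psi}. \tag{5}
$$

*If they hold with fixed constants only up to $L\sim|t|^{-\nu}$, where $t$ is the reduced temperature, then (5) holds for $|t|\le c'(\ln\tau)^{-1/(\nu\psi)}$.*

In $d=3$, Ref. [3] gives $\beta/\nu\approx0.014$ and $\theta\approx1.487$. The choices $a=0.015$, $\theta=1.49$ and $\zeta=0.7$ then allow

$$
\psi=0.86,\qquad \kappa=0.79 .
$$

The qualitative conclusion has a wide margin. The interval (2) remains nonempty for every $\zeta\ge0.04$.

Three consequences bear on Ref. [1].

1. Conventional dynamics, $M\sim\tau^{-\beta/(\nu z)}$ at $T_c$, is impossible for any finite $z$.
2. Insensitivity to the waiting time is expected, and it does not signal a stationary state. By (5), the loss of $\ln(M-M_{\rm eq})$ per decade of time, averaged over the first $k$ decades, is $O(k^{-1}\ln k)$.
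3. In our protocol the ZFC order parameter cannot vanish as a power of $t$ at the equilibrium $T_c$. It obeys (5) throughout a window above $T_c$ whose width shrinks only as a power of $1/\ln\tau$. An exponent fitted to such a curve is not an asymptotic exponent of that transition.

## IV. FREE-ENERGY BARRIERS

We now prove part (i), with $L$ large throughout. Note that $\psi<d/2$.

Choose exponents $0<\lambda<\rho<1$ such that

$$
\rho-\lambda>\frac{2a}{\zeta},\qquad d(1-\rho)-4a>\psi,\qquad \frac{d(1+\lambda)}2-\theta-8a>\psi. \tag{6}
$$

To see that this is possible, put $\rho_0=1-(\psi+4a)/d$ and $\lambda_0=\rho_0-2a/\zeta$. At $\lambda_0$, the left side of the third inequality equals $(3\psi^*-\psi)/2$, which exceeds $\psi$. Since $\theta\ge d/2-2a$, this also forces $\lambda_0>0$. It now suffices to lower $\rho_0$ and $\lambda_0$ slightly. Let $\ell$ and $r$ be within a factor of two of $L^\lambda$ and $L^\rho$.

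### A. Competing states

**Lemma 1.** *With probability at least $\frac3{16}v^2BL^{-\theta}$, there is a $y$ for which $U=\{m\ge y+2v\}$ and $V=\{m\le y-2v\}$ satisfy*

$$
\mu(U),\ \mu(V)\ge v^2e^{-B/4},\qquad \mu(m>y-v)\le v/4 .
$$

*Proof.* Let $\mu_u\propto e^{uNm}\mu$. This is the state obtained by adding $Tu$ to every field in $\Lambda$. Put

$$
\mathcal J=\{u:\mathrm{Var}_{\mu_u}(m)\ge12v^2\},\qquad I=\Big[\frac B{16N},\frac B{8N}\Big].
$$

Since $d\langle m\rangle_u/du=N\,\mathrm{Var}_{\mu_u}(m)$ and $|m|\le1$, the total length of $\mathcal J$ is at most $1/(6Nv^2)$ in every sample.

Shifting the fields by $Tu$ multiplies their density by $e^{\delta g-\delta^2/2}$. Here $g=\sum_{i\in\Lambda}h_i/(R\sqrt N)$ is a standard Gaussian and $\delta=Tu\sqrt N/R$. For $u\in I$ we have $\delta\ln L\to0$, while $\mathbb P(g<-\ln L)=o(L^{-\theta})$. Hence (S1) gives $\mathbb P(u\in\mathcal J)\ge L^{-\theta}/2$, and

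$$
\mathbb P\big(|\mathcal J\cap I|>0\big)\ge6Nv^2\,\mathbb E|\mathcal J\cap I|\ge\tfrac3{16}v^2BL^{-\theta}.
$$

On this event, pick $u\in\mathcal J\cap I$. Let $y_-$ be the smallest value with $\mu_u(m\le y_-)\ge v^2$, and $y_+$ the largest with $\mu_u(m\ge y_+)\ge v^2$. Let $y$ be their midpoint. Less than $2v^2$ of the mass lies outside $[y_-,y_+]$, so

$$
12v^2\le\langle(m-y)^2\rangle_u\le\tfrac14(y_+-y_-)^2+8v^2 .
$$

Thus $y_+-y_-\ge4v$, and $\mu_u(U),\mu_u(V)\ge v^2$.

Removing the shift changes probabilities by a factor of at most $e^{2uN}\le e^{B/4}$. This gives the first claim. Comparing with $V$,

$$
\mu(m>y-v)\le v^{-2}e^{-uNv}\le v^{-2}e^{-Bv/16}.
$$

The right side is below $v/4$ because $\psi>a$. ∎

### B. Strength of the local order

**Lemma 2.** *Except on an event of probability at most $e^{-B}$, there is a number $\bar q$ with $\mu(|q-\bar q|>v^2)\le e^{-2B}$.*

*Proof.* Divide $\Lambda$ into $k=(L/r)^d$ cubes $Q_j$ of side $r$. Let $q_j^\pm$ be the maximum and minimum of $\langle q_{Q_j}\rangle$ over boundary conditions, and let $q^\pm$ be their averages over $j$.

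The differences $q_j^+-q_j^-$ are independent and lie in $[0,1]$. By (S2) and (6), their mean is at most $v^2/2$. Hoeffding's inequality [14] gives $q^+-q^-\le v^2$, except with probability $e^{-kv^4/2}$.

Now fix the disorder and reveal the spins one cube at a time. By the Gibbs property, the conditional mean of $q_{Q_j}$ given the earlier cubes lies in $[q_j^-,q_j^+]$. The martingale form of Hoeffding's inequality yields

$$
\mu\big(q\notin[q^--v^2/2,\ q^++v^2/2]\big)\le2e^{-kv^4/2}.
$$

Take $\bar q=(q^++q^-)/2$. By (6), $kv^4/B\to\infty$. ∎

### C. Three nearly degenerate states

Call a value of an observable *accessible* if its thermal probability is at least $e^{-2B}$. The next lemma is deterministic.

**Lemma 3.** *Let $\pi$ be a probability measure on a finite subset of $[-1,1]^2$, and let $\pi_p(X)\propto e^{p\cdot X}\pi(X)$ for $p\in\mathbb R^2$. Let $Z$ be the set of $p$ for which three $\pi_p$-accessible points span a triangle of area at least $z>0$. Then $|Z|\le18432\,B^2/z^2$.*

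*Proof.* Put $\varphi(p)=\ln\sum_Xe^{p\cdot X}\pi(X)$. If $X$ is accessible at $p$, then for every $p'$

$$
\varphi(p')-\varphi(p)\ge(p'-p)\cdot X-2B. \tag{7}
$$

The same bound holds for convex combinations of accessible points.

For each $p\in Z$, choose the first qualifying triangle in a fixed list. Let $\mathcal T_p$ be the part of it where all barycentric coordinates are at least $1/6$. Then $|\mathcal T_p|\ge z/4$. For $Y\in[-1,1]^2$, put $Z_Y=\{p\in Z:Y\in\mathcal T_p\}$.

Fix $p\in Z_Y$, with vertices $X_1,X_2,X_3$, and let $p'\in Z_Y$. Apply (7) at $p$ to $X_j$ and at $p'$ to $Y$. Adding the two inequalities gives

$$
(X_j-Y)\cdot(p'-p)\le4B,\qquad j=1,2,3 .
$$

These three numbers have mean zero under the barycentric weights of $Y$, which are at least $1/6$. Each is therefore at least $-20B$, and

$$
|(X_j-X_1)\cdot(p'-p)|\le24B,\qquad j=2,3 .
$$

This confines $p'$ to a parallelogram of area at most $(48B)^2/(2z)$. By Fubini's theorem,

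$$
\frac z4|Z|\le\int_Z|\mathcal T_p|\,dp=\int_{[-1,1]^2}|Z_Y|\,dY\le4\cdot\frac{1152B^2}{z}.\qquad∎
$$

For an $\ell$-cube $C\subset\Lambda$, let $A_C$ be the largest area spanned by three accessible values of the pair $(m,m_C)$, or zero if there are none. Let $\bar A$ be the average of $A_C$ over $C$.

**Lemma 4.** *We have $\mathbb P(\bar A\ge v^3)\le8K/v^6$, where $K=3000\,(T/R)^2B^2/\sqrt{N\ell^d}$.*

*Proof.* Let $\xi_1$ and $\xi_2$ be the averages of $h_i$ over $\Lambda\setminus C$ and over $C$. They are independent of each other, of the residual fields, and of all other disorder. Condition on everything except these two variables. They enter the Boltzmann weight as $e^{p_1m+p_2m_C}$, with

$$
p_1=N\xi_1/T,\qquad p_2=\ell^d(\xi_2-\xi_1)/T .
$$

The density of $(p_1,p_2)$ is at most $T^2/(2\pi R^2\sqrt{N\ell^d})$. Lemma 3 therefore gives $\mathbb P(A_C\ge z)\le K/z^2$ for all $z>0$. Integrating this tail,

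$$
\mathbb E\big[A_C\mathbf 1\{A_C\ge v^3/2\}\big]\le4K/v^3 .
$$

If $\bar A\ge v^3$, the average over $C$ of $A_C\mathbf 1\{A_C\ge v^3/2\}$ is at least $v^3/2$. Markov's inequality completes the proof. ∎

### D. The bottleneck

By the third inequality in (6), $K/v^6=o(v^2BL^{-\theta})$. With probability at least $\frac18v^2BL^{-\theta}$, then, the conclusions of Lemmas 1 and 2 hold and $\bar A<v^3$. Fix such a sample and put $\Gamma=\{|m-y|\le v\}$. It remains to show that $\mu(\Gamma)\le e^{-B}$. Suppose otherwise.

Call a configuration *regular* if $|q-\bar q|\le v^2$ and its value of $(m,m_C)$ is accessible for every $C$. Each such pair takes at most $(2N+1)^2$ values. The irregular configurations thus have total weight at most

$$
\big[N(2N+1)^2+1\big]e^{-2B}<e^{-B}.
$$

Each of $V$, $\Gamma$ and $U$ has weight above $e^{-B}$, and so contains a regular configuration. Number these $1,2,3$. Their magnetizations satisfy

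$$
m_3-m_1\ge4v,\qquad (m_2-m_1)(m_3-m_2)\ge3v^2 .
$$

Let $X_j$ be the vector $(m_C)_C$ of configuration $j$. Let $\|\cdot\|^2$ denote the mean square over $C$, so that $q_j=\|X_j\|^2$. Define $w$ by $m_2=(1-w)m_1+wm_3$, and put $Y=(1-w)X_1+wX_3$. Let $D$ be the average over $C$ of $|X_{2,C}-Y_C|$.

By Cauchy–Schwarz, $\|X_3-X_1\|\ge m_3-m_1$. Hence

$$
(1-w)q_1+wq_3-\|Y\|^2=w(1-w)\|X_3-X_1\|^2\ge(m_2-m_1)(m_3-m_2)\ge3v^2 .
$$

All coordinates lie in $[-1,1]$, so $q_2\le\|Y\|^2+2D$. Therefore

$$
(1-w)q_1+wq_3-q_2\ge3v^2-2D. \tag{8}
$$

By regularity the left side is at most $2v^2$, so $D\ge v^2/2$. In words, three distinct points near a sphere cannot be collinear.

The three configurations span a triangle of area $\frac12(m_3-m_1)|X_{2,C}-Y_C|$ in the $(m,m_C)$ plane. Averaging over $C$ gives $\bar A\ge2vD\ge v^3$, a contradiction. This proves part (i). ∎

## V. RELAXATION AFTER ZERO-FIELD COOLING

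Part (ii) follows from a standard bottleneck argument. Fix a sample satisfying (3).

One spin flip changes $m$ by at most $2/N\le2v$. A trajectory starting in $U$ must therefore visit $\Gamma$ before $m$ can fall below $y+v$. Only updates inside $\Lambda$ change $m$. In the stationary process, the expected number of these that land in $\Gamma$ by time $\tau$ is $N\tau\mu(\Gamma)$. Starting from $\mu(\cdot\,|U)$, the probability of a visit by time $\tau\le e^{B/2}$ is thus at most

$$
\frac{N\tau\mu(\Gamma)}{\mu(U)}\le Nv^{-2}e^{-B/4}\le\frac v4. \tag{9}
$$

The ZFC trajectory dominates this one, so its mean magnetization in $\Lambda$ is at least $y+v/2$. The first inequality in (3) gives $\langle m\rangle\le y-v/2$. The excess over equilibrium is therefore at least $v$ in this sample.

In every other sample the excess is nonnegative, because the ZFC trajectory also dominates the stationary one. Averaging over the disorder, whose law is invariant under even translations, gives (4). ∎

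## VI. WEAK LONG-RANGE RANDOMNESS

Hypothesis (S2) was used only to control $q$. A random coupling conjugate to $q$ can do the same job.

**Theorem 2.** *Add to (1) the term $-\sum_{i<j}J_{ij}s_is_j$, where the $J_{ij}$ are independent centered Gaussians of standard deviation $\epsilon|i-j|^{-n}$, with $\epsilon>0$ and $n>d/2$. Let $\mu$ be the Gibbs measure of any finite sample containing $\Lambda$. Suppose that (S1) holds and that*

$$
a<\psi<\frac{d^2}{4n}+\frac d2-\theta-8a .
$$

*Then part (i) of Theorem 1 and the escape bound (9) hold for large $L$, uniformly in the sample size.*

For $d=n=3$ and the exponents used above, this allows $\psi=0.63$. Part (ii) is not claimed, since couplings of both signs destroy monotonicity.

*Proof.* Take $\ell$ within a factor of two of $L^{d/(2n)}$. Then $\psi<d/2$, and the third inequality in (6) holds with $\lambda=d/(2n)$. Lemmas 1, 3 and 4 are unchanged.

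There are fewer than $N\ell^d$ pairs of sites that share an $\ell$-cube. Each has a coupling of variance at least $\sigma^2$, where $\sigma=\epsilon(d\ell)^{-n}$. For these pairs we may therefore write $J_{ij}=J'_{ij}+\xi$, with one Gaussian $\xi$ of variance $\sigma^2/(N\ell^d)$ that is independent of $J'$. The covariance matrix required of $J'$ is nonnegative by the pair count.

Up to a constant, $\xi$ contributes $\xi N\ell^dq/(2T)$ to the exponent of the Boltzmann weight. Together with the average of $h_i$ over $\Lambda$, it tilts the law of $(m,q)$ by a vector whose density is at most $T^2/(\pi R\sigma N\ell^{d/2})$. Our choice of $\ell$ makes $\sigma\sqrt N$ of order $\epsilon$. By Lemma 3, the probability that three accessible values of $(m,q)$ span an area of at least $v^3$ is $O(K/v^6)$. Discard this event in place of the exceptional event of Lemma 2.

Now repeat Sec. IV D. In the definition of a regular configuration, replace the condition on $|q-\bar q|$ by the requirement that $(m,q)$ be accessible. This pair also takes only polynomially many values.

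If $D\ge v^2/2$, then $\bar A\ge v^3$ as before. Otherwise (8) shows that the triangle in the $(m,q)$ plane has area at least $\frac12\cdot4v\cdot2v^2$. Both cases have been excluded, which proves part (i). The derivation of (9) did not use monotonicity. ∎

## VII. CONCLUSION

We have shown that two equilibrium power laws force activated critical dynamics in the $d=3$ RFIM. They also force the ZFC order parameter to decay no faster than a power of $\ln\tau$, at and slightly above $T_c$. The growth of barriers, postulated in Refs. [4,5] and computed approximately in Ref. [7], thus follows rigorously from the statics. The smallness of the equilibrium $\beta/\nu$ is what makes the argument work. The same small exponent that conflicts with the measurement of Ref. [1] therefore leads to ZFC order that looks stationary without being in equilibrium.

The result has three limits.

- It is conditional on (S1) and (S2), or on (S1) alone in Theorem 2. Both can be tested in equilibrium simulations.
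- The exponent $0.86$ is below the predicted $\psi=\theta\approx1.49$. Most of the loss occurs in Lemma 2. If the conclusion of that lemma held for $\ell=L^\lambda$ with $\lambda$ close to one, the rest of the proof would give every $\psi<d-\theta-8a=1.39$.
- We treat a hold at fixed temperature, with some Gaussian disorder present. We do not treat continuous heating, and we do not derive the fitted value $0.17$.
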